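\documentclass[12pt]{amsart}

\usepackage{fullpage,mathrsfs,amssymb,amsmath,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bal}{{\boldsymbol{\alpha}}}
\newcommand{\bbe}{{\boldsymbol{\beta}}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\Exp}{\textup{Exp}}
\newcommand{\DR}{\textup{DR}}
\newcommand{\Cone}{\textup{Cone}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
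\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Zero loci of Bernstein-Sato ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Budur, van der Veer, Wu and Zhou that the exponential map sends the zero locus of a Bernstein-Sato ideal onto the support of Sabbah's specialization complex. The proof covers algebraic maps and analytic germs. It replaces the theory of relative holonomic modules by a Nakayama lemma obtained by counting eigenvalues.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}\label{subSet}
Consider a tuple $F=(f_1,\ldots,f_r)$ of nonzero functions, not all invertible, in one of two settings. In the {\it analytic case} the $f_i$ are germs of holomorphic functions at a point $x$ of a complex manifold $X$. In the {\it algebraic case} they are regular functions on a smooth irreducible complex affine variety $X$. Write $\bs=(s_1,\ldots,s_r)$, $\bff^\bs=\prod_if_i^{s_i}$ and $\one=(1,\ldots,1)$. The {\it Bernstein-Sato ideal} $B_F$ consists of the polynomials $b\in\bC[\bs]$ for which
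\begin{equation}\label{eqB}
b(\bs)\,\bff^\bs=P(\bs)\,\bff^{\bs+\one}
\end{equation}
has a solution $P\in\sD_X[\bs]$. The differential operators are holomorphic near $x$ in the first case, and global and algebraic in the second.

\subsection{}
The topological counterpart of the zero locus $Z(B_F)\subset\bC^r$ is the support $\cS(F)\subset(\bC^*)^r$ of Sabbah's specialization complex \cite{Sabb}, defined in \ref{subSp} below. For $r=1$ it is the set of monodromy eigenvalues of the nearby cycles, which Malgrange and Kashiwara \cite{Mal,Ka} identified with the exponentials of the roots of the $b$-function. For arbitrary $r$, let $\Exp:\bC^r\to(\bC^*)^r$ be given by $\alpha\mapsto\exp(2\pi\sqrt{-1}\,\alpha)$ in each coordinate. Our aim is to reprove the following result, \cite[Theorem 1.5.1]{BVWZ}.

\begin{theorem}\label{thmMain}
In both the analytic and the algebraic case:

(i) $\Exp(Z(B_F))=\cS(F)$.

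(ii) The irreducible components of $Z(B_F)$ of codimension one are hyperplanes $\ba\cdot\bs+c=0$ with $\ba\in\bQ_{\ge0}^r$ and $c\in\bQ_{>0}$. Each of the other components has a $\bZ^r$-translate lying in a component of codimension one.

(iii) $\cS(F)$ is the union of finitely many torsion translates of subtori of codimension one.
\end{theorem}

Budur \cite{B} conjectured (i) and proved the inclusion $\supset$. The first half of (ii) comes from Sabbah \cite{Sab} and Gyoja \cite{G}, and the second half from Maisonobe \cite{M}. Part (iii) is due to Budur, Liu, Saumell and Wang \cite{BLSW}, after \cite{Sabb,BW}. The remaining inclusion is the contribution of Budur, van der Veer, Wu and Zhou \cite{BVWZ}:

\begin{theorem}\label{thmIncl}
In both cases, $\Exp(Z(B_F))\subset\cS(F)$.
\end{theorem}

\subsection{}
The obstacle in Theorem \ref{thmIncl} is that the modules involved are not finitely generated over $\bC[\bs]$, so that the usual Nakayama lemma does not apply to their fibers. In \cite{BVWZ} a substitute is proved for relative holonomic Cohen-Macaulay modules. It handles the components of codimension one, and Maisonobe's theorem is invoked for the others.

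The closest work to ours is that of van der Veer \cite{V}. For polynomials on $\bC^n$ he showed that relative holonomicity can be avoided, and that Maisonobe's theorem then follows from (i) and (iii). He uses primary decomposition and specialization of Gr\"obner bases to prove that a cyclic module has nonzero fibers over a dense open subset of the zero locus of its annihilator, and concludes with a criterion from \cite{B}. That statement about cyclic modules fails in the analytic setting, see Remark \ref{rmkEx}. Wu \cite{W1,W2} has placed the subject within the relative Riemann-Hilbert correspondence, and obtains in \cite{W2} a generalization of (i) to regular holonomic modules and monoid ideals.

\subsection{}
Our proof of Theorem \ref{thmIncl} has two steps. First we let $P$ depend holomorphically on $\bs$, and solve $\bff^\bs=P\bff^{\bs+\one}$ near every $\bal$ with $\Exp(\bal)\notin\cS(F)$. The tool is Proposition \ref{propNak}, which says that a cyclic module vanishes if all of its fibers do. It holds because a function has only countably many eigenvalues on a coherent sheaf. Then we homogenize in $\bs$ and apply R\"uckert's Nullstellensatz to return to polynomials.

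We prove all of Theorem \ref{thmMain}. Besides the classical Riemann-Hilbert correspondence, the Milnor fibration, and textbook facts on perverse and coherent sheaves, we use only the existence theorem for functional equations:

\begin{theorem}[Sabbah \cite{Sab}, Gyoja \cite{G}]\label{thmSG}
In the analytic case, $B_F$ contains a product $b_0$ of polynomials $\ba\cdot\bs+c$ with $\ba\in\bN^r\setminus\{0\}$ and $c\in\bQ_{>0}$.
\end{theorem}

As in \cite{BVWZ}, this accounts for the first half of (ii).

\subsection{}
Section \ref{secTop} contains the topological part of the argument, including short proofs of Budur's inclusion and of (iii). Section \ref{secCyc} contains the two steps above and the end of the proof. Section \ref{secApp} is an appendix on coherent analytic sheaves.

\section{The monodromy support}\label{secTop}

\subsection{Notation}\label{subNot}
We work in the analytic case until \ref{subAlg}, where the algebraic case is deduced from it. Let $X$ be any connected coordinate neighborhood of $x$ on which the equations (\ref{eqB}) hold for a finite set of generators of $B_F$, and hence for all its elements. Put $n=\dim X$, $f=f_1\cdots f_r$ and $D=\{f=0\}$, and let $j:U=X\setminus D\to X$ be the inclusion. For $y\in D$, let $U_y$ be the complement of $D$ in a small ball around $y$. For $k\in\bZ$ we write $\bk=k\cdot\one$.

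\subsection{The specialization complex}\label{subSp}
Let $A=\bC[t_1^{\pm1},\ldots,t_r^{\pm1}]$. Let $\cL$ be the pullback under $F:U\to(\bC^*)^r$ of the local system of free $A$-modules of rank one with monodromies $t_1,\ldots,t_r$. Specializing $(t_1,\ldots,t_r)$ to $\bla\in(\bC^*)^r$ gives a rank one complex local system $L_\bla$ on $U$. The {\it specialization complex} is $(Rj_*\cL)|_D$. By definition
$$\cS(F)=\bigcup_{y\in D}\cS_y,$$
where $\cS_y\subset(\bC^*)^r$ is the support over $A$ of its stalk cohomology $H^\bullet(U_y,\cL)$.

By the Milnor fibration \cite{Mi}, $U_y$ is homotopy equivalent to a bundle over the circle whose fiber has the homotopy type of a finite CW complex. So $U_y$ has the homotopy type of a finite CW complex of Euler characteristic zero. The cellular cochains with coefficients in $\cL$ form a bounded complex $P_y^\bullet$ of finite free $A$-modules, whose fiber at $\bla$ computes $H^\bullet(U_y,L_\bla)$. Such a complex is exact near $\bla$ if and only if its fiber at $\bla$ is exact. Hence $\cS_y$ is Zariski closed and, as in \cite{B,BLSW},
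$$
\cS_y=\{\bla\mid H^\bullet(U_y,L_\bla)\neq0\}.
$$

\subsection{Perverse extensions}
Since $D$ is a hypersurface, the natural map
$$
\varphi_\bla:j_!L_\bla[n]\to Rj_*L_\bla[n]
$$
is a morphism of perverse sheaves. Its cone is supported on $D$, with stalk cohomology $H^{\bullet+n}(U_y,L_\bla)$ at $y\in D$. Thus $\bla\in\cS(F)$ exactly when $\varphi_\bla$ is not an isomorphism. The Verdier dual of $\varphi_\bla$ is $\varphi_{\bla^{-1}}$, so $\cS(F)$ is stable under $\bla\mapsto\bla^{-1}$. In particular, the sign convention for the monodromies is immaterial.

The next proof looks at a general point of the support of a perverse sheaf. This idea is Denef's \cite{Den}, and it also underlies \cite{BLSW}.

\begin{lemma}\label{lemTop}
Let $\bla\in\cS(F)$. Then:
\begin{itemize}
\item[(1)] $\varphi_\bla$ is not surjective;
\item[(2)] for some $y\in D$, the point $\bla$ lies on an irreducible component of $\cS_y$ of dimension at least $r-1$.
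\end{itemize}
\end{lemma}

\begin{proof}
The kernel $K$ and the cokernel $C$ of $\varphi_\bla$ are perverse sheaves supported on $D$, not both zero. Let $e$ be the dimension of the support of $K\oplus C$, and let $y$ be a general point of an $e$-dimensional component. Near $y$ this support is smooth, and $K$ and $C$ are local systems on it, placed in degree $-e$ and not both zero. The distinguished triangle $K[1]\to\Cone(\varphi_\bla)\to C$ gives
$$
H^{n-e-1}(U_y,L_\bla)=\cH^{-e}(K)_y,\qquad H^{n-e}(U_y,L_\bla)=\cH^{-e}(C)_y,
$$
and shows that the other cohomology groups vanish. Since $\chi(U_y)=0$, these two spaces have the same dimension $m>0$. This proves (1).

Over the local ring $A_\bla$, split off contractible summands from $P_y^\bullet$ until all differentials vanish at $\bla$. The ranks of the remaining terms are the dimensions of the groups $H^q(U_y,L_\bla)$. So what remains is a square matrix $\Phi:A_\bla^m\to A_\bla^m$ with $\Phi(\bla)=0$. Near $\bla$, the set $\cS_y$ is therefore defined by the single equation $\det\Phi=0$. This proves (2).
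\end{proof}

\subsection{Translation to $\sD$-modules}
For $\bal\in\bC^r$, consider the $\sD_X$-module $E_\bal=\sO_X[f^{-1}]\bff^\bal$. We use two classical facts, see \cite{Del} and \cite[Chapters IV and V]{Bj}. The de Rham functor is a support-preserving equivalence from regular holonomic $\sD_X$-modules to perverse sheaves. The module $E_\bal$ is regular holonomic, and $\DR(E_\bal)=Rj_*L_{\Exp(-\bal)}[n]$. Set
$$\Sigma=\Exp^{-1}(\cS(F))\subset\bC^r.$$
The following criterion, and its use in Proposition \ref{propEasy} (1), are essentially those of \cite{B}.

\begin{lemma}\label{lemCrit}
We have $\bal\notin\Sigma$ if and only if $E_\bal=\sD_X\bff^{\bal+\bk}$ for all $k\in\bZ$.
\end{lemma}

\begin{proof}
Put $\bla=\Exp(-\bal)$. By the symmetry of $\cS(F)$ and Lemma \ref{lemTop} (1), we have $\bal\notin\Sigma$ if and only if $\varphi_\bla$ is surjective. By adjunction, the cokernel of $\varphi_\bla$ is the largest quotient of $Rj_*L_\bla[n]$ supported on $D$. So $\bal\notin\Sigma$ if and only if $E_\bal$ has no nonzero $\sD_X$-coherent quotient supported on $D$.

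Each $E_\bal/\sD_X\bff^{\bal+\bk}$ is coherent and supported on $D$. Conversely, in any coherent quotient supported on $D$, the image of $\bff^\bal$ is locally killed by some power $f^k$. Such a quotient is thus locally a quotient of some $E_\bal/\sD_X\bff^{\bal+\bk}$.
\end{proof}

\begin{prop}\label{propEasy}
The following hold:
\begin{itemize}
\item[(1)] $\Sigma\subset Z(B_F)+\bZ\cdot\one$;
\item[(2)] $\cS(F)$ is a finite union of torsion translates of subtori of codimension one.
\end{itemize}
In particular, $\Sigma$ is closed and is a countable union of hyperplanes.
\end{prop}

\begin{proof}
Suppose that $\bal+\bk\notin Z(B_F)$ for all $k\in\bZ$. Setting $\bs=\bal+\bk$ in (\ref{eqB}) shows that $\sD_X\bff^{\bal+\bk}$ does not depend on $k$. The union of these modules is $E_\bal$, so $\bal\notin\Sigma$ by Lemma \ref{lemCrit}. This proves (1).

It follows that $\cS(F)\subset\Exp(Z(b_0))$, with $b_0$ as in Theorem \ref{thmSG}. The set $\Exp(Z(b_0))$ is a finite union of torsion translates of subtori of codimension one. An irreducible closed subvariety of it of dimension at least $r-1$ is one of these translates. So (2) follows from Lemma \ref{lemTop} (2).
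\end{proof}

\section{Cyclic modules with holomorphic parameters}\label{secCyc}

In this section we prove the Nakayama lemma, use it to solve the functional equation away from $\Sigma$, and deduce the two theorems.

\subsection{}
Let $W$ be a complex manifold with a countable basis. We call an $\sO_W$-module {\it good} if it is the union of an increasing sequence of coherent submodules. An example is $\sO_W[h^{-1}]$ for a holomorphic function $h$. By Lemma \ref{lemGood}, a section of a good module generates a coherent submodule, and the quotient of a good module by a good submodule is good.

\begin{lemma}\label{lemCount}
Let $G$ be a good $\sO_W$-module and let $t$ be a holomorphic function on $W$. Then $t-a$ is injective on $G$ for all but countably many $a\in\bC$.
\end{lemma}

\begin{proof}
We may assume that $G$ is coherent. The kernel $K_a$ of $t-a$ is coherent and supported in $\{t=a\}$, so the sum of the $K_a$ is direct. By the Noether property \ref{subCoh} (a), only finitely many $K_a$ are nonzero over a given compact set. Countably many compact sets cover $W$.
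\end{proof}

\subsection{}
Now let $W$ be open in $X\times\bC^r$. Let $\sA=\sO_W\langle\partial_1,\ldots,\partial_n\rangle$ be the sheaf of differential operators in the directions of $X$. The coordinates $s_1,\ldots,s_r$ on $\bC^r$ are central in $\sA$. The {\it fiber} of an $\sA$-module $Q$ at $\bal\in\bC^r$ is the sheaf $Q/\sum_i(s_i-\alpha_i)Q$.

\begin{prop}\label{propNak}
Let $Q$ be a nonzero $\sA$-module which is generated by one global section $u$ and is good over $\sO_W$. Then some fiber of $Q$ is nonzero.
\end{prop}

\begin{proof}
Let $t$ be one of the $s_i$. It suffices to find $a\in\bC$ with $Q/(t-a)Q\neq0$. Indeed, this quotient again satisfies the hypotheses, so we can take $t=s_1,\ldots,s_r$ in turn. The support $V$ of the coherent sheaf $\sO_Wu$ is a nonempty analytic set.

Suppose that $t(V)$ is uncountable. By Lemma \ref{lemCount}, there is $w\in V$ such that, with $a=t(w)$, the function $t-a$ is injective on $Q/\sO_Wu$. If $u_w=(t-a)q$ for some $q\in Q_w$, then injectivity forces $q=hu_w$ with $h\in\sO_{W,w}$. The unit $1-(t-a)h$ then kills $u_w$, contradicting $w\in V$. So $u_w\notin(t-a)Q_w$.

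Suppose that $t(V)$ is countable, and pick $w\in V$. Since $V$ is locally connected, $t$ is equal to a constant $a$ on $V$ near $w$. By the Nullstellensatz \ref{subCoh} (b), a power of $t-a$ kills $u_w$. Being central, it kills $Q_w$. A nilpotent endomorphism of the nonzero module $Q_w$ is not surjective.
\end{proof}

\begin{rmk}
For relative holonomic modules, a Nakayama lemma valid at each point was proved by Monteiro Fernandes and Sabbah \cite[\S1.4]{MFS}; see also \cite[Proposition 3.4.3]{BVWZ} and \cite[Theorem E]{V}. Proposition \ref{propNak} needs no holonomicity because it does not say which fiber is nonzero. Playing countability against the uncountability of $\bC$ is an old device, familiar from Dixmier's version of Schur's lemma.
\end{rmk}

\subsection{}
We now solve the functional equation with holomorphic parameters. For $\gamma\in\bN^n$, define $g_\gamma\in\sO(X)[f^{-1}][\bs]$ by
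$$\partial^\gamma\bff^{\bs+\one}=g_\gamma\,\bff^\bs.$$

\begin{prop}\label{propLoc}
Let $y\in X$ and $\bal\notin\Sigma$. Then $1$ is a finite linear combination of the $g_\gamma$ with coefficients in $\sO_{X\times\bC^r,(y,\bal)}$.
\end{prop}

\begin{proof}
Let $T$ be a bounded open neighborhood of $\bal$ disjoint from $\Sigma$. On $W=X\times T$, consider the $\sA$-modules
$$
E=\sO_W[f^{-1}]\bff^\bs,\qquad Q=E/\sA\bff^{\bs+\one}=E\Big/\sum_\gamma\sO_W\,g_\gamma\bff^\bs.
$$
Both are good, by Lemma \ref{lemGood}. It suffices to show that $Q=0$.

A standard argument, cf. \cite{OT}, shows that $E$ is cyclic. Since $T$ is bounded and each factor $\ba\cdot\bs+c$ of $b_0$ has $\ba\cdot\one>0$, there is $k_0$ such that $b_0(\bs-\bk)$ has no zero on $T$ for $k>k_0$. The shifted equations
$$
b_0(\bs-\bk)\,\bff^{\bs-\bk}=P(\bs-\bk)\,\bff^{\bs-\bk+\one}\qquad(k>k_0)
$$
show that $f^{-k_0}\bff^\bs$ generates $E$ over $\sA$. Hence its class generates $Q$.

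The fiber of $Q$ at $\bbe$ is supported on $W\cap(X\times\{\bbe\})$. For $\bbe\in T$ it is $E_\bbe/\sD_X\bff^{\bbe+\one}$, which is zero by Lemma \ref{lemCrit}. Thus all fibers of $Q$ vanish, and $Q=0$ by Proposition \ref{propNak}.
\end{proof}

\subsection{Proof of Theorem \ref{thmIncl} for germs}\label{subHom}
Let $Y=X\times\bC^{r+1}$, with coordinates $\bz=(z_0,\ldots,z_r)$ on the second factor, and put $h=z_0f$. Substituting $s_i=z_i/z_0$ in $g_\gamma$ gives a section $\tilde g_\gamma$ of $\sO_Y[h^{-1}]$. Let $v$ be the class of $1$ in the good module
$$
\sO_Y[h^{-1}]\Big/\sum_\gamma\sO_Y\,\tilde g_\gamma,
$$
and let $V\subset Y$ be the support of the coherent sheaf $\sO_Yv$.

By Proposition \ref{propLoc}, $v$ vanishes at every point $(y,\bz)$ with $z_0\neq0$ and $(z_1/z_0,\ldots,z_r/z_0)\notin\Sigma$. Recall that $\Sigma$ is a countable union of hyperplanes. So $V$ is covered by countably many sets $X\times\{\ell=0\}$, where the linear form $\ell(\bz)$ is either $z_0$ or the homogenized equation of a hyperplane contained in $\Sigma$. By \ref{subCoh} (c), each irreducible component of $V$ lies in one of these sets, and hence finitely many of them cover $V$ near $(x,0)$. By the Nullstellensatz \ref{subCoh} (b), some product $p(\bz)$ of such forms kills $v$ at $(x,0)$. This means that there is a finite sum
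$$
p(\bz)=\sum_\gamma p_\gamma\,\tilde g_\gamma,\qquad p_\gamma\in\sO_{Y,(x,0)}.
$$

For large $d$, each $h^d\tilde g_\gamma$ occurring here is a homogeneous polynomial of degree $d$ in $\bz$ with coefficients in $\sO_{X,x}$. Multiply the identity by $h^d$ and compare the terms of degree $d+\deg p$ in $\bz$. This shows that the identity remains true when each $p_\gamma$ is replaced by its homogeneous part of degree $\deg p$, which lies in $\sO_{X,x}[\bz]$. After this replacement we can set $\bz=(1,\bs)$, and we obtain
$$
p(1,\bs)\,\bff^\bs=\sum_\gamma p_\gamma(1,\bs)\,\partial^\gamma\bff^{\bs+\one}.
$$
So $p(1,\bs)\in B_F$. All zeros of $p(1,\bs)$ lie in $\Sigma$, and therefore $Z(B_F)\subset\Sigma$. \hfill$\Box$

\begin{rmk}\label{rmkEx}
Let $X\subset\bC$ be a disc around $0$ with coordinate $y$, and consider the quotient of $\sD_X[s_1,s_2]$ by the left ideal generated by $s_1-y$ and $s_2-e^y$. Its annihilator in $\bC[s_1,s_2]$ is zero, but its fibers vanish off the curve $\alpha_2=e^{\alpha_1}$. So \cite[Theorem B]{V} does not extend to analytic coefficients. In the proof above, such transcendental behavior is harmless because $\Sigma$ is a union of hyperplanes.
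\end{rmk}

\subsection{Proof of Theorem \ref{thmMain} for germs}
Proposition \ref{propEasy} (1) and \ref{subHom} give
$$
\Sigma=Z(B_F)+\bZ\cdot\one.
$$
This implies (i), and it shows that $\cS(F)$ is the same for all neighborhoods $X$ as in \ref{subNot}. Part (iii) is Proposition \ref{propEasy} (2). The first half of (ii) follows from $Z(B_F)\subset Z(b_0)$.

Let $Z$ be any irreducible component of $Z(B_F)$. By \ref{subHom}, it lies in a hyperplane $H\subset\Sigma$. The countably many algebraic sets $Z(B_F)-\bk$ cover $H$, so one of them contains $H$. For this $k$, the hyperplane $H+\bk$ is a component of $Z(B_F)$, since $B_F\neq0$, and it contains $Z+\bk$. \hfill$\Box$

\subsection{Algebraic case}\label{subAlg}
For $x\in X$, let $F_x$ be the analytic germ of $F$ at $x$. By definition, $\cS(F)=\bigcup_{x\in D}\cS(F_x)$. The corresponding fact for $B_F$ is well known \cite{BMM,BO}: there are $x_1,\ldots,x_m\in D$ with
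\begin{equation}\label{eqGlob}
Z(B_F)=\bigcup_{x\in D}Z(B_{F_x})=\bigcup_{i=1}^mZ(B_{F_{x_i}}).
\end{equation}

We recall the argument. Let $R$ be the coordinate ring of $X$, and let $u$ be the class of $\bff^\bs$ in $R[f^{-1}][\bs]\bff^\bs/\sD_X[\bs]\bff^{\bs+\one}$. Tensoring this module over $R$ with the analytic local ring at $x$ gives the corresponding module for $F_x$. The analytic local ring is faithfully flat over the algebraic one, and $B_{F_x}$ is finitely generated. So there is $h_x\in R$ with $h_x(x)\ne0$ and $h_xB_{F_x}u=0$. Finitely many $h_{x_i}$ generate the unit ideal of $R$, hence $\bigcap_iB_{F_{x_i}}\subset B_F$. Points outside $D$ contribute the unit ideal and can be dropped. Since $B_F\subset B_{F_x}$ for every $x$, we get (\ref{eqGlob}).

Parts (i) and (iii) of Theorem \ref{thmMain} now follow from the analytic case by taking unions. So does (ii), because every component of $Z(B_F)$ is a component of some $Z(B_{F_{x_i}})$, and every hyperplane in $Z(B_{F_{x_i}})$ is a component of $Z(B_F)$. This completes the proof of Theorems \ref{thmMain} and \ref{thmIncl}. \hfill$\Box$

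\section{Appendix}\label{secApp}

Here are the facts from complex analytic geometry used in Section \ref{secCyc}.

\subsection{}\label{subCoh}
Let $G$ be a coherent sheaf on a complex manifold $W$. The following can be found in \cite{GR}.
\begin{itemize}
\item[(a)] (Noether property) An increasing sequence of coherent subsheaves of $G$ is stationary over every relatively compact open set. In particular, its union is coherent.
\item[(b)] (R\"uckert's Nullstellensatz) The support of $G$ is an analytic set. If a holomorphic function vanishes on it near $w$, then a power of this function kills $G_w$.
\item[(c)] An analytic set is locally connected, and its irreducible components form a locally finite family. A proper analytic subset of an irreducible analytic set is nowhere dense in it. So, by Baire's theorem, an irreducible analytic set covered by countably many analytic sets lies in one of them.
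\end{itemize}

\subsection{}
The formal properties of good modules are standard consequences.

\begin{lemma}\label{lemGood}
Let $G$ be a good $\sO_W$-module. Then:
\begin{itemize}
\item[(1)] a submodule generated by finitely many global sections is coherent, and one generated by countably many is good;
\item[(2)] $tG$ is good for every holomorphic function $t$;
\item[(3)] $G/G'$ is good for every good submodule $G'\subset G$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $G=\bigcup_dG_d$ as an increasing union of coherent submodules. A locally finitely generated submodule of $G$ lies locally in some $G_d$, so it is coherent. This gives (1). For (2), use $tG=\bigcup_dtG_d$.

For (3), write $G'=\bigcup_eG'_e$ in the same way. The sheaf $G_d\cap G'_e$ is an intersection of coherent subsheaves of the coherent sheaf $G_d+G'_e$, so it is coherent. By \ref{subCoh} (a), so is $G_d\cap G'=\bigcup_e(G_d\cap G'_e)$. Then $G/G'$ is the union of the coherent sheaves $G_d/(G_d\cap G')$.
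\end{proof}

\end{document}
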